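\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem*{informal}{Theorem 1 (Informal version)}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Mean-Based Algorithms in Repeated Games:\\ A Short Proof of Convergence to Rationalizable Play}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether pricing algorithms end up competing depends on which actions they learn to discard. Bichler, Durmann, and Oberlechner showed that mean-based algorithms converge to the correlated rationalizable set of any finite game, even with noisy payoffs, different learning rates, and different entry times. Their proof cuts time into blocks and passes a conditional probability estimate from each block to the next.

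We give a short proof without blocks. Average payoffs are compared with the play that is predicted by past payoffs. One concentration bound controls this comparison for all late rounds, and the elimination of actions then becomes a deterministic induction. We obtain the full theorem, including its explicit probability bound, as well as last-iterate convergence. The bound also improves: more than a fraction $\beta$ of the first $T$ rounds is non-rationalizable with probability at most $e^{-\kappa\beta T}$ for large $T$, and the order $\beta T$ is best possible.
\end{abstract}

\section{Introduction}

Many sellers leave their prices to software that learns from past profits. In simulations, some of these algorithms sustain prices above the competitive level \citep{calvano2020,hansen2021}. Firms and regulators therefore have an interest in classes of algorithms for which this can be excluded by a proof.

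Mean-based algorithms are such a class. They rarely choose an action whose average payoff is clearly below that of another action \citep{braverman2018}. \citet{bichler2024} prove that players who all learn in this way converge to the correlated rationalizable actions of the stage game. They apply this to symmetric Bertrand competition, where the rationalizable prices are close to Nash equilibrium prices.

The intuition is simple. Players first abandon actions that are never best responses. Once these make up a small part of the history, further actions become unattractive, and the process repeats. The difficulty is that abandoned actions keep being played with small probability, so the history is random at every stage. We show that this randomness can be dealt with once, before the elimination begins.

\subsection{Contributions}

We give a self-contained proof of the main theorem of \citet[Theorem~1]{bichler2024}, in the version with stochastic payoffs, player-specific rates, and staggered entry. The idea is to keep track of the conditional distribution of each action profile given the earlier payoffs. Cumulative payoffs differ from the payoffs against these distributions by a martingale. On the single event that the martingales stay small, the actions removed in the first $k$ rounds of elimination have low average payoffs from time $s/\eps^k$ onward, for suitable constants $s$ and $\eps$.

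This removes the partition of time, the blockwise concentration estimates, and the chain of conditional probabilities that connects them. Noise and staggered entry need no separate versions of the argument, because noise is part of the martingale and entry costs one inequality. The only tool beyond elementary probability and compactness is the Azuma--Hoeffding inequality.

The shorter argument also gives more. For a game with $K\ge1$ rounds of elimination, the earlier failure bound has an exponent of order at most $\beta^{K+2}T$. Ours has order $\beta T$ and holds at every sufficiently large horizon.

\subsection{Organization of the Paper}

Section~\ref{sec:related} reviews earlier arguments and identifies the ideas we take from them. Section~\ref{sec:model} sets up the game, Section~\ref{sec:convergence} presents the results, and Section~\ref{sec:conclusions} concludes. The formal theorem and its complete proof are in Appendix~\ref{app:proofs}.

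\section{Related Work}\label{sec:related}

Two lines of research bear on our proof. One studies mean-based algorithms, and the other studies the elimination of dominated actions under specific learning rules.

\subsection{Mean-based Algorithms}

The class goes back to \citet{braverman2018}. \citet{feng2021} analyze it in auctions by partitioning time and applying martingale concentration on each part. \citet{deng2022} extend that technique to several rounds of elimination, and \citet{bichler2024} carry it over to all finite games. To our knowledge, theirs is the only earlier proof of the full statement. Our Lemma~\ref{lem:margin} is a variant of their competition constant, and we prove it from scratch.

\citet{arunachaleswaran2024} obtain competitive prices for mean-based no-regret sellers in a Bertrand duopoly. Their sellers observe mixed strategies and receive expected payoffs, so sampling noise is absent. \citet{nisan2026} give a concise argument for the larger class of domination-avoiding agents, based on the actions that retain a positive upper frequency. Their theorem concerns expected frequencies under noise-free payoffs, and it removes only actions that are iteratively dominated by \emph{pure} actions. It therefore yields neither the correlated rationalizable set nor a probability bound. \citet{durmann2026} study which mean-based rates can be attained with bandit feedback.

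\subsection{Learning in Games}

Induction along the rounds of elimination is classical, and \citet{milgrom1990,milgrom1991} use it for adaptive learning. \citet{mertikopoulos2010} and \citet{bravo2017} apply it to mixed strategies in noisy continuous-time dynamics. In discrete time, splitting cumulative payoffs into a predictable part and a martingale is the standard way to show that exponential weights and dual averaging discard dominated actions \citep{cohen2017,mertikopoulos2019}.

We borrow both the induction and this decomposition. Our contribution is to combine them for arbitrary mean-based players, so that one event supports all rounds of elimination and gives the quantitative theorem. Our constants deteriorate exponentially with the number of rounds of elimination. This is in line with the exponential lower bounds of \citet{wu2021} for dual averaging.

\section{Model}\label{sec:model}

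We describe the stage game, the solution concept, and the repeated interaction in turn.

\subsection{Basic Definitions and Notation}

There are $n$ players. Player $i$ has a finite action set $\A_i$ of size at most $m$ and a utility function $u_i$ on $\A=\A_1\times\dots\times\A_n$. For $a\in\A_i$ and a distribution $x\in\Delta(\A)$, we write $u_i(a,x)$ for the expected utility of $a$ when the opponents' actions are drawn from their joint marginal under $x$. This expression is linear in $x$.

\subsection{Correlated Rationalizable Set}

For a nonempty product set $S\subseteq\A$, let $R_i(S)$ consist of the actions in $\A_i$ that maximize $u_i(\cdot,x)$ for some $x\in\Delta(S)$. Put $R(S)=R_1(S)\times\dots\times R_n(S)$.

\begin{definition}[Correlated Rationalizable Set; \citealp{brandenburger1987}]
The set $\bar\A$ is the largest product set $S$ with $S\subseteq R(S)$.
\end{definition}

\subsection{Repeated Play}

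In round $t\ge1$, the players choose a profile $a_t\in\A$. Each action $a\in\A_i$ yields a payoff $U_{i,t}(a)$, which is counterfactual unless $i$ chose $a$. These payoffs lie in a fixed interval of length $M>0$.

Player $i$ enters at a fixed time $\tau_i\le1$. The rounds $\tau_i,\dots,0$ may involve other opponents and arbitrary bounded payoffs. We write $b_i(a)$ for the total payoff of $a$ in those rounds and fix a constant $B$ with $|b_i(a)|\le B$ for all $i$ and $a$.

Let $\F_t$ be the $\sigma$-algebra generated by all actions and payoffs up to round $t$. Let $\U_t\subseteq\F_t$ be generated by the payoffs $U_{j,s}(a)$, for all $j$ and $a$ and $1\le s\le t$, with $\U_0$ trivial. We assume that
\begin{equation}\label{eq:unbiased}
\E[\,U_{i,t}(a)\mid a_t,\U_{t-1}\,]=u_i(a,a_{-i,t}).
\end{equation}
This includes deterministic payoffs. It also includes the stochastic model of \citet{bichler2024}, where $U_{i,t}(a)$, given $a_t$, has mean $u_i(a,a_{-i,t})$ and is independent of the payoffs of other rounds.

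\section{Convergence of Mean-Based Algorithms}\label{sec:convergence}

After round $t$, the average payoff of action $a$ since the entry of player $i$ is
\[
\alpha_{i,t}(a)=\frac{1}{t+1-\tau_i}\Big(b_i(a)+\sum_{s=1}^tU_{i,s}(a)\Big).
\]

\begin{definition}[Mean-based Algorithm]\label{def:mb}
Player $i$ is \emph{mean-based} if there is a deterministic nonincreasing sequence $\gamma_{i,t}\to0$ such that, for all $t\ge1$ and $a\in\A_i$, almost surely,
\[
\max_{a'\in\A_i}\alpha_{i,t}(a')-\alpha_{i,t}(a)>\gamma_{i,t}
\quad\Longrightarrow\quad
\prob(a_{i,t+1}=a\mid\F_t)\le\gamma_{i,t}.
\]
\end{definition}

As in the proof of \citet{bichler2024}, the probability is conditional on the history. Indexing the rates by the time since entry would only shift each sequence. Convergence is measured by the number of non-rationalizable rounds,
\[
N(T)=\#\{1\le t\le T: a_t\notin\bar\A\}.
\]

\begin{informal}
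If every player is mean-based, then $N(T)/T\to0$ almost surely. For each $\beta>0$, the probability that $N(T)>\beta T$ decays exponentially in $T$. Payoffs may be stochastic, and rates and entry times may differ between players.
\end{informal}

The formal version is in Appendix~\ref{app:formal}. The same argument controls individual rounds.

\begin{corollary}[Last-iterate convergence]\label{cor:last}
If every player is mean-based, then $\prob(a_t\in\bar\A)\to1$. Moreover, $\prob(a_{t+1}\in\bar\A\mid\F_t)\to1$ almost surely.
\end{corollary}

The set $\bar\A$ is also what remains after iterated removal of actions that are strictly dominated by mixed strategies \citep{pearce1984,brandenburger1987}, so both results apply to that solution concept. The Bertrand applications of \citet{bichler2024} follow by inserting their descriptions of $\bar\A$. Those are facts about the stage game, and we neither use nor reprove them.

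\section{Conclusions}\label{sec:conclusions}

Mean-based players converge to rationalizable play for the same reason as deterministic adaptive learners: each round of elimination is complete once the time spent on the previous ones is a small share of the history. Randomization and payoff noise can be controlled in advance by one concentration bound. The resulting guarantee has the optimal order in $\beta$ and $T$. Its constant depends exponentially on the number of rounds of elimination, and it would be useful to know in which pricing games this dependence can be avoided.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Remarks on Correlated Rationalizability}

Let $\A^0=\A$ and $\A^{k+1}=R(\A^k)$. Since $R$ preserves inclusion and $\A^1\subseteq\A^0$, these sets decrease. Let $K$ be the first index with $\A^{K+1}=\A^K$. By induction, any product set $S$ with $S\subseteq R(S)$ lies in every $\A^k$. Hence $\A^K=\bar\A$.

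\begin{lemma}\label{lem:margin}
There is an $\eps\in\{\frac12,\frac13,\dots\}$, depending only on the stage game, such that for all $k<K$, all $i$, all $a\in\A_i\setminus\A_i^{k+1}$, and all $x\in\Delta(\A)$,
\[
x(\A\setminus\A^k)\le2\eps
\quad\Longrightarrow\quad
\max_{a'\in\A_i}u_i(a',x)-u_i(a,x)\ge3\eps .
\]
\end{lemma}

\begin{proof}
The quantities $x(\A\setminus\A^k)$ and $\max_{a'}u_i(a',x)-u_i(a,x)$ are nonnegative and continuous in $x$. They cannot both vanish, since $a\notin R_i(\A^k)$. Their sum therefore has a positive minimum on the compact set $\Delta(\A)$. Choose $5\eps$ below these finitely many minima.
\end{proof}

\subsection{Convergence with Mean-based Algorithms}

\subsubsection{Proof Sketch}

Step~1 restates the mean-based property without entry times and individual rates. Step~2 shows that average payoffs stay close to the payoffs against predicted play, except on an exponentially unlikely event. Step~3 carries out the elimination outside that event. The theorem then follows by counting exploratory rounds.

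\subsubsection{Notation and Formal Setting}

All players are mean-based, and $\eps$ is fixed by Lemma~\ref{lem:margin}. Define the average payoff since round~1, the predicted play, and its average by
\[
V_{i,t}(a)=\frac1t\sum_{s=1}^tU_{i,s}(a),\qquad
x_t=\prob(a_t\in\cdot\mid\U_{t-1}),\qquad
\bar x_t=\frac1t\sum_{s=1}^tx_s .
\]
The random distribution $x_t\in\Delta(\A)$ need not be a product, and the players need not know it. An action $a\in\A_i$ \emph{trails at time $t$} if $V_{i,t}(a')-V_{i,t}(a)\ge\eps$ for some $a'\in\A_i$. Whether it does is determined by $\U_t$. Statements about conditional probabilities hold almost surely. There are only countably many of them, so we discard their null sets once and for all.

\subsubsection{Step 1: Trailing Actions Are Rarely Played}

Let $Y_t$ be the event that, in round $t+1$, some player chooses an action that trails at time $t$. Put $q_t=\sum_i|\A_i|\gamma_{i,t}$, which decreases to zero.

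\begin{lemma}\label{lem:rare}
There is a deterministic $s_0\ge1$ such that $\prob(Y_t\mid\F_t)\le q_t\le\eps$ for all $t\ge s_0$.
\end{lemma}

\begin{proof}
If $a\in\A_i$ trails at time $t$, then
\[
\max_{a'}\alpha_{i,t}(a')-\alpha_{i,t}(a)\ge\frac{\eps t-2B}{t+1-\tau_i}.
\]
The right side tends to $\eps$, so it exceeds $\gamma_{i,t}$ for all large $t$. Apply Definition~\ref{def:mb} and sum over all trailing actions of all players. Finally, $q_t\le\eps$ for all large $t$.
\end{proof}

\subsubsection{Step 2: Average Payoffs Follow Predicted Play}

We use the Azuma--Hoeffding inequality \citep{hoeffding1963,azuma1967}: martingale differences with $|D_s|\le M$ satisfy
\[
\prob\big(|D_1+\dots+D_t|>\eps t\big)\le2e^{-\lambda t},\qquad\text{where }\lambda=\frac{\eps^2}{2M^2}.
\]
For an integer $s\ge1$, define the event
\[
E_s=\big\{\,|V_{i,t}(a)-u_i(a,\bar x_t)|\le\eps\ \text{ for all $i$, all $a\in\A_i$, and all }t\ge s\,\big\}.
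\]

\begin{lemma}\label{lem:concentration}
We have $\prob(E_s^c)\le Ce^{-\lambda s}$, where $C=2nm/(1-e^{-\lambda})$.
\end{lemma}

\begin{proof}
By \eqref{eq:unbiased} and the tower property, $\E[U_{i,t}(a)\mid\U_{t-1}]=u_i(a,x_t)$. So $D_t=U_{i,t}(a)-u_i(a,x_t)$ is a martingale difference sequence for $(\U_t)$ with $|D_t|\le M$. By linearity, its average over the first $t$ rounds is $V_{i,t}(a)-u_i(a,\bar x_t)$. Sum the Azuma--Hoeffding bound over $i$, $a$, and $t\ge s$.
\end{proof}

\subsubsection{Step 3: Deterministic Induction}

\begin{proposition}\label{prop:induction}
Let $s\ge s_0$ and $0\le k\le K$. On $E_s$, every action in $\A_i\setminus\A_i^k$, for every player $i$, trails at all times $t\ge s/\eps^k$.
\end{proposition}

\begin{proof}
For $k=0$ there is nothing to show. Assume the claim for some $k<K$, and let $r=s/\eps^k$, which is an integer.

Fix $t\ge r$ and consider the event that all actions outside $\A^k$ trail at time $t$. This event belongs to $\U_t$, and on it $a_{t+1}\notin\A^k$ implies $Y_t$. On this event, Lemma~\ref{lem:rare} and $\U_t\subseteq\F_t$ therefore give
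\[
x_{t+1}(\A\setminus\A^k)\le\prob(Y_t\mid\U_t)\le\eps .
\]
By the induction hypothesis, the event contains $E_s$. Hence, on $E_s$,
\[
\bar x_t(\A\setminus\A^k)\le\frac rt+\eps\le2\eps\qquad\text{for all }t\ge r/\eps .
\]
For such $t$, Lemma~\ref{lem:margin} shows that each $a\in\A_i\setminus\A_i^{k+1}$ is worse than some $a'$ by at least $3\eps$ against $\bar x_t$. The definition of $E_s$ gives $V_{i,t}(a')-V_{i,t}(a)\ge3\eps-2\eps=\eps$, so $a$ trails.
\end{proof}

The proof never conditions on $E_s$, which depends on future rounds. With $L=\eps^{-K}$, the case $k=K$ says that
\begin{equation}\label{eq:key}
E_s\cap\{a_{t+1}\notin\bar\A\}\subseteq Y_t\qquad\text{for all }s\ge s_0\text{ and }t\ge Ls .
\end{equation}

\subsubsection{Formal Theorem}\label{app:formal}

Part (b) below is the bound of \citet[Theorem~1]{bichler2024}. They assert it for some rational $c>1$, and we obtain it for each of them.

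\begin{theorem}\label{thm:main}
Suppose that all players in the model of Section~\ref{sec:model} are mean-based, and let $\kappa=\eps^{K+2}/(8M^2)$.
\begin{enumerate}
\item[(a)] For every $\beta\in(0,1)$ and all sufficiently large $T$,
\[
\prob\big(N(T)>\beta T\big)\le e^{-\kappa\beta T}.
\]
Moreover, $N(T)/T\to0$ almost surely.
\item[(b)] Fix a rational $c>1$ and $0<\beta<\min\{1,32\kappa\}$. Put $J=\lceil\log_c(2/\beta)\rceil$, $T_k^j=c^{j+Jk}T_0$, and $T_k=T_k^0$. For all sufficiently large $T_0$ that make $T_K$ an integer,
\[
\prob\Big(\frac1{T_K}\sum_{t=1}^{T_K}\mathbb{I}[a_t\in\bar\A]\ge1-\beta\Big)
\ge1-\sum_{k=0}^{K-1}\sum_{j=1}^J\exp\Big(-\frac{(T_k^j-T_k^{j-1})\beta^2}{32}\Big),
\]
and the probability tends to $1$ as $T_0\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $s=\lfloor\beta T/(2L)\rfloor$ and $\ell=\lceil\beta T/2\rceil\ge s$. Take $T$ so large that $s\ge s_0$ and $2eq_s/\beta\le e^{-\lambda}$.

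The first $Ls$ rounds contribute at most $\beta T/2$ to $N(T)$. So if $E_s$ holds and $N(T)>\beta T$, then by \eqref{eq:key} at least $\ell$ of the events $Y_s,\dots,Y_{T-1}$ occur. Since $Y_t\in\F_{t+1}$, successive conditioning and Lemma~\ref{lem:rare} show that any $\ell$ specified ones occur together with probability at most $q_s^\ell$. Lemma~\ref{lem:concentration} and $\binom T\ell\le(eT/\ell)^\ell$ now give
\[
\prob\big(N(T)>\beta T\big)
\le Ce^{-\lambda s}+\binom T\ell q_s^\ell
\le Ce^{-\lambda s}+\Big(\frac{2eq_s}{\beta}\Big)^{\ell}
\le(C+1)e^{-\lambda s}.
\]
As $\lambda s\ge2\kappa\beta T-\lambda$, this is at most $e^{-\kappa\beta T}$ for large $T$. The bound is summable in $T$, so the Borel--Cantelli lemma, applied to $\beta=\frac12,\frac13,\dots$, gives $N(T)/T\to0$ almost surely.

(b) If $K=0$, then $N(T)=0$ for all $T$. Otherwise $T_0^1-T_0^0\le T_K$, so the term with $k=0$ and $j=1$ is already at least $e^{-\beta^2T_K/32}\ge e^{-\kappa\beta T_K}$. Apply (a) with $T=T_K$.
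\end{proof}

\begin{remark}\label{rem:sharp}
The order $\beta T$ in (a) cannot be improved in general. Consider a single player who always picks an action with the highest average payoff. One action pays $1/2$ with certainty. The other has independent Bernoulli$(2/3)$ payoffs and is the only rationalizable action. With probability $3^{-\ell}$, its first $\ell$ payoffs are zero, and the player then picks the first action in rounds $2,\dots,\ell+1$. Taking $\ell=\lfloor\beta T\rfloor+1$ gives $\prob(N(T)>\beta T)\ge3^{-\beta T-1}$ for large $T$. For comparison, $T_0\le(\beta/2)^KT_K$ in (b), so for fixed $c$ the smallest exponent there is $O(\beta^{K+2}T_K)$.
\end{remark}

\subsubsection{Last-iterate Convergence}

\begin{proof}[Proof of Corollary~\ref{cor:last}]
For $t\ge Ls_0$, apply \eqref{eq:key} with $s=\lfloor t/L\rfloor$. Lemmas~\ref{lem:rare} and~\ref{lem:concentration} give
\[
\prob(a_{t+1}\notin\bar\A)\le q_t+Ce^{-\lambda\lfloor t/L\rfloor}\longrightarrow0 .
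\]
By Lemma~\ref{lem:concentration}, almost surely $E_s$ holds for some $s\ge s_0$. By Proposition~\ref{prop:induction}, all actions outside $\bar\A$ then trail at every time $t\ge Ls$. Which actions trail at time $t$ is determined by $\F_t$, so $\prob(a_{t+1}\notin\bar\A\mid\F_t)\le\prob(Y_t\mid\F_t)\le q_t$ for all these $t$.
\end{proof}

\end{document}
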